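\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\CI}{\mathcal I}\newcommand{\CO}{\mathcal O}\newcommand{\CE}{\mathcal E}\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}\newcommand{\CN}{\mathcal N}\newcommand{\CU}{\mathcal U}\newcommand{\CR}{\mathcal R}
\newcommand{\ii}{{\rm i}}\newcommand{\eps}{\varepsilon}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}{Theorem}\newtheorem{Proposition}{Proposition}\newtheorem{Lemma}{Lemma}[section]

\title{$n$-d Quantum Harmonic Oscillator with Time Quasi-periodic Quadratic Perturbation: Normal Form for Almost Every Parameter and Growth of Sobolev Norms}
\author{Claude}
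\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantum harmonic oscillators on $\R^n$ whose frequencies increase with a parameter $E$, under an analytic time quasi-periodic quadratic perturbation. The frequencies of the oscillator may coincide.
\begin{itemize}
\item If the perturbation has small size $\eps_0$, then outside a set of $E$ of Hausdorff dimension zero the equation is conjugated to the sum of a hyperbolic part and a part commuting with the harmonic oscillator. Sobolev norms are then bounded or grow exponentially. For Diophantine forcing, the growth occurs on a set of measure $O(\eps_0)$, which is sharp.
\item For two forcing frequencies and a perturbation independent of $E$, we need neither smallness nor an arithmetic condition. For a.e.\ $E$, the directions with zero Lyapunov exponent split off analytically and carry an analytic invariant metric, even if the other directions are only non-uniformly hyperbolic.
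\end{itemize}
Examples show that for $n\ge2$ the normal form cannot in general be made independent of time.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the Schr\"odinger equation
\begin{equation}\label{eq}
\ii\partial_tu=\sum_{a=1}^n\frac{\nu_a(E)}2\,(x_a^2-\partial_{x_a}^2)u+W(E,\omega t,x,-\ii\partial_x)u,\qquad x\in\R^n,
\end{equation}
in Weyl quantization, under the following hypotheses.
\begin{itemize}
\item The vector $\omega\in\R^d$ is rationally independent. Either $d=2$, or $\omega$ is Diophantine: $|\la k,\omega\ra|\ge\gamma|k|^{-\tau}$ for $k\in\Z^d\setminus\{0\}$.
\item The parameter $E$ lies in an interval $\CI$, and $\nu_a\in C^2(\CI)$ with $0<l_1\le\nu_a'\le l_2$ and $|\nu_a''|\le l_2$.
\item $W(E,\theta,z)=\frac12\la w(E,\theta)z,z\ra$ for $z=(x,\xi)$. The real symmetric matrix $w$ is analytic in $\theta\in\T^d=(\R/2\pi\Z)^d$ and $C^2$ in $E$, with $\|\partial_Ew\|\le l_1/2$ and $\|\partial_E^2w\|\le l_2$ on $\CI\times\T^d$.
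\end{itemize}
We write $|F|_r=\sum_k\|\widehat F(k)\|e^{r|k|}$, $\eps_0=\sup_E|w(E,\cdot)|_r$ and $H_0=|x|^2-\Delta$. Let $\chi(E)\ge0$ be the top Lyapunov exponent of the classical flow associated with (\ref{eq}), and let
$$\CO=\{E\in\CI:\chi(E)>0\}.$$

\subsection{Reducibility for harmonic oscillators}

\begin{Theorem}\label{thm1}
There is $\eps_*=\eps_*(n,r,\omega)>0$ such that, if $\eps_0\le\eps_*$, then $\CO$ is open and the following holds with a set $\CE\subset\CI$ of Hausdorff dimension zero.
\begin{enumerate}
\item For $E\notin\CO\cup\CE$, a transformation $u=U(\omega t)v$ conjugates (\ref{eq}) to $\ii\partial_tv=Q(\omega t)v$, where $Q(\theta)$ is quadratic and commutes with $H_0$. Here $U$ is the metaplectic quantization of an analytic map $\T^d\to{\rm Sp}(2n,\R)$.
\item For $E\in\CO\setminus\CE$, such a transformation, defined on a finite cover of $\T^d$, conjugates (\ref{eq}) to $\ii\partial_tv=(Q_h+Q_e)(\omega t)v$. Here $x=(x',x'')\in\R^{n_h}\times\R^{n_e}$ with $n_h\ge1$, and
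\begin{itemize}
\item $Q_h$ has symbol $\la\Lambda(\theta)x',\xi'\ra$, and the flow of $\dot x'=\Lambda(\theta+\omega t)x'$ is uniformly expanding;
\item $Q_e$ is quadratic, acts on $x''$ only, and commutes with $|x''|^2-\Delta_{x''}$.
\end{itemize}
\item If $\omega$ is Diophantine, there is $C$, independent of $W$, such that ${\rm Leb}(\CO)\le C\eps_0$ whenever $\eps_0\le1/C$.
\end{enumerate}
For $d=2$, the threshold $\eps_*$ depends on $\omega$ only through $|\omega|$.
\end{Theorem}

We first compare this with earlier work. Liang, Zhao and Zhou \cite{LZZ} treated $n=1$ with $\omega$ Diophantine. From Eliasson's theorem \cite{E92} they deduced reducibility for a.e.\ $E$ and the bound ${\rm Leb}(\CO)<\eps_0^{1/40}$. Their setting is contained in ours once $\nu$ is taken as the parameter. For $n=1$ our normal forms are scalar functions of $\theta$ times a fixed operator, and for Diophantine $\omega$ the function can be replaced by its mean. So Theorem \ref{thm1} gives back their almost everywhere reducibility. We do not extend their description of the countably many gap edges. For ${\rm SL}(2,\R)$, the zero dimension of the exceptional set goes back to Avila (see the discussion in \cite{WXYZ}). Gap estimates linear in $\eps_0$ are known for Schr\"odinger operators \cite{DG}.

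For $n\ge2$, Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} proved reducibility for $\omega$ in a set of large, but not full, measure. Full measure reducibility of linear systems of higher rank is due to Krikorian \cite{Kri} and He--You \cite{HeY}. Wang, Xu, You and Zhou \cite{WXYZ} reduced the exceptional set to dimension zero. These theorems concern families that are analytic in the parameter and satisfy a non-degeneracy condition, which keeps all differences of eigenvalues moving. That condition fails for the isotropic oscillator. Theorem \ref{thm1} uses only monotonicity and $C^2$ dependence, and Proposition \ref{examples} below shows that reducibility itself is false in this generality.

The proof rests on one estimate for Hermitian pencils, Lemma \ref{pencil}. It shows that collisions between modes of opposite Krein sign are rare. Collisions between modes of equal sign may persist, but they create no growth. The KAM scheme can then be run at a fixed $E$, with no transversality to propagate.

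\subsection{Growth of Sobolev norms}

For $s\ge0$, let $\mathcal H^s$ be the domain of $H_0^{s/2}$, with norm $\|u\|_s=\|H_0^{s/2}u\|_{L^2}$.

\begin{Theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $u$ solve (\ref{eq}) with $0\ne u(0)\in\mathcal H^s$. For every $E\in\CI$,
\begin{equation}\label{exp}
\lim_{t\to\infty}t^{-1}\ln\|u(t)\|_s=s\,\chi(E).
\end{equation}
For $E\notin\CO\cup\CE$, there is $C=C(s,E)$ such that
\begin{equation}\label{bdd}
C^{-1}\|u(0)\|_s\le\|u(t)\|_s\le C\|u(0)\|_s,\qquad t\in\R.
\end{equation}
\end{Theorem}

Many intermediate rates occur for quadratic Hamiltonians. Polynomial rates were found in \cite{LZZ} and classified for reducible equations in every dimension by Liang, Luo and Zhao \cite{LLZ}. Oscillatory growth for non-reducible equations was constructed in \cite{LZZ2}. By Theorem \ref{thm2}, in a monotone family all such behaviours together occupy a set of dimension zero.

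\subsection{Large perturbations and examples}

With two forcing frequencies the smallness hypothesis can be removed. In the next statement $W$ is evaluated at $\theta+\omega t$, for a phase $\theta\in\T^2$.

\begin{Theorem}\label{thm3}
Let $\omega\in\R^2$ be rationally independent, let $\nu_a(E)=\nu_a^0E$ with $\nu_a^0>0$, and let $w$ be analytic, independent of $E$, and of any size. For a.e.\ $E\in\R$, the classical flow has an analytic, invariant, symplectically orthogonal splitting
$$\T^2\times\R^{2n}=V^c\oplus V^h,$$
where $V^c$ carries an analytic invariant Euclidean metric and no Lyapunov exponent on $V^h$ is zero. In particular, for a.e.\ $E$:
\begin{itemize}
\item if $\chi(E)=0$, the conclusion of Theorem \ref{thm1}(1) and the bound (\ref{bdd}) hold for every phase;
\item if $\chi(E)>0$, then (\ref{exp}) holds for a.e.\ phase.
\end{itemize}
\end{Theorem}

For $n=1$ this is the dichotomy of Avila--Krikorian \cite{AK} and Avila--Fayad--Krikorian \cite{AFK}, in the form of flows. In higher rank, Kotani theory \cite{KS,Xu} gives measurable information on the zero exponents, and Pan studied renormalization and almost reducibility of symplectic cocycles (see \cite[\S1.4]{GJ}). For the centre of the dual of a scalar Schr\"odinger operator, analytic unitary structures and reducibility were obtained in \cite{GJY,GJ}. In Theorem \ref{thm3}, the centre is not assumed to be dominated or subcritical. We do not know whether the theorem extends to $d\ge3$ and Diophantine $\omega$. There our results need smallness.

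Finally, the conclusions of Theorem \ref{thm1} are sharp in the following sense.

\begin{Proposition}\label{examples}
\begin{enumerate}
\item For $n=1$, $\nu_1=E$ and $W=\frac{\eps_0}2(x^2-\xi^2)$, one has $\CO=(-\eps_0,\eps_0)$.
\item Let $d\ge2$ and let $\omega$ be Diophantine. For $\nu=(E,E)$ there are arbitrarily small $W$, independent of $E$, such that the classical system is reducible for no $E$.
\item For such $\omega$ and $\nu=(4E,2E,5E,E)$, there are $W$, arbitrarily small together with two derivatives in $E$, such that it is non-reducible on an interval of $E$.
\end{enumerate}
\end{Proposition}

Section \ref{s2} reduces the quantum statements to classical ones. Section \ref{s3} states an abstract theorem on monotone families and estimates its exceptional set. That theorem is proved in Section \ref{s4}. Section \ref{s5} deduces Theorems \ref{thm1} and \ref{thm2}, and Section \ref{s6} proves Theorem \ref{thm3} and Proposition \ref{examples}.

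\section{Classical Hamiltonian and quantum Hamiltonian}\label{s2}

The symbol of (\ref{eq}) is $\frac12\la Sz,z\ra$ with $S={\rm diag}(\nu,\nu)+w$. Its flow $\Phi^t(\theta)$ solves
\begin{equation}\label{cl}
\dot z=\ii G\,S(E,\theta+\omega t)\,z,\qquad \ii G=J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation}
Note that $G=G^*$ and $G^2=I$.

Let $\mathcal M$ be the two-valued metaplectic representation. We use two standard facts \cite{Fol,BGMR}. The propagator of (\ref{eq}) is $\mathcal M(\Phi^t)$. A symplectic change $z=B(t)\tilde z$ transforms quadratic symbols as $u=\mathcal M(B(t))v$ transforms their quantizations. The sign of $\mathcal M(B(\theta))$ can be chosen continuously after doubling the periods, and without doubling if $B$ is null-homotopic.

\begin{Lemma}[cf.\ \cite{LLZ}]\label{meta}
For $0\ne u\in\mathcal H^s$ and $A\in{\rm Sp}(2n,\R)$, we have $c(s,u)\|A\|^s\le\|\mathcal M(A)u\|_s\le C(s)\|A\|^s\|u\|_s$, with $c(s,u)>0$.
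\end{Lemma}
\begin{proof}
Write $A=O_1\,{\rm diag}(\sigma,\sigma^{-1})\,O_2$, with $O_1,O_2$ orthogonal symplectic and $\sigma$ diagonal, $\sigma_1=\|A\|$. The operators $\mathcal M(O_i)$ commute with $H_0$, and the middle factor acts as a dilation. Since $\|v\|_s\simeq\|v\|_{H^s}+\||x|^sv\|_{L^2}$, we get the upper bound, and also the lower bound $c\,\sigma_1^s\||x_1|^s\mathcal M(O_2)u\|_{L^2}$. The last norm has a positive minimum over the compact group of all $O_2$.
\end{proof}

\begin{Lemma}\label{polar}
Suppose that $\Phi^t$ preserves an analytic Hermitian metric on the complexification of an analytic invariant symplectic subbundle $V$. Then it preserves an analytic Euclidean metric $P$ on $V$ compatible with the symplectic form. If $V=\T^d\times\R^{2n}$, the conclusion of Theorem \ref{thm1}(1) and the bound (\ref{bdd}) hold.
\end{Lemma}
\begin{proof}
The real part $P_1$ of the metric is an invariant Euclidean metric on $V$. The endomorphism $X$ representing $P_1$ with respect to the symplectic form commutes with the flow. Hence the compatible metric $P=P_1(-X^2)^{-1/2}$ is analytic and invariant.

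If $V$ is everything, then $B=P^{-1/2}$ is symplectic and null-homotopic. In the variable $B^{-1}z$ the flow preserves the Euclidean norm, so the new Hamiltonian commutes with $H_0$. Also $\Phi^t$ is bounded, and Lemma \ref{meta} gives (\ref{bdd}).
\end{proof}

\section{Monotone families of linear systems}\label{s3}

\subsection{An abstract theorem}

Let now $G$ be any Hermitian matrix with $G^2=I$. A \emph{monotone family} is a system $\dot z=\ii GS(E,\theta+\omega t)z$ with $S$ Hermitian, continuous in $\theta$ and $C^2$ in $E$, such that $\partial_ES$ and $\partial_E^2S$ are bounded and $\partial_ES$ is uniformly positive definite. Its flow preserves $\la Gz,z\ra$. Put
$$\CK_E=GS(E,\cdot)+\ii\partial_\omega,\qquad\partial_\omega=\la\omega,\partial_\theta\ra.$$
Then $G\CK_E$ is symmetric on $L^2(\T^d)$.

A \emph{frame} is an analytic matrix function $\Psi$ on $\T^d$ with $m$ everywhere independent columns. The system \emph{reads $M(\theta)$ in the frame $\Psi$} if $\CK_E\Psi=\Psi(M+\ii\partial_\omega)$ as operators. Equivalently, $z=\Psi y$ is a solution whenever $\dot y=\ii My$.

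Let $\CB(\delta,N)$ be the set of $E$ for which there are $\rho\in[-N,N]$ and a trigonometric polynomial $\psi$ of degree at most $N$ such that, in $L^2(\T^d)$,
$$\|\psi\|=1,\qquad\|(\CK_E-\rho)\psi\|\le\delta,\qquad|\la G\psi,\psi\ra|\le\delta.$$
The \emph{exceptional set} of the family is
$$\CE=\bigcup_{A\in\mathbb N}\ \limsup_{p\to\infty}\ \CB(e^{-p},p^A),\qquad p\in\mathbb N.$$

\begin{Theorem}\label{thm4}
The set $\CE$ has Hausdorff dimension zero. Let $\omega$ be as in Section 1. Suppose that at some $E$ the system reads $M_0+F_0(\theta)$ in a frame $\Psi$, where $M_0$ is constant and Hermitian and $|F_0|_r\le\eps_*(m,r,\omega)$. Then:
\begin{enumerate}
\item The range of $\Psi$ is a direct sum of analytic invariant subbundles $V_\chi$, and $t^{-1}\ln|\Phi^tv|\to\chi$ as $t\to\pm\infty$, uniformly over unit vectors $v\in V_\chi$.
\item If $E\notin\CE$, then $V_0=V_+\oplus V_-$, where $V_\pm$ are analytic, invariant and topologically trivial, and $\pm G>0$ on $V_\pm$.
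\item If the flow is real and $\Psi=I$, the real part of each $V_\chi$ is trivial over $(\R/4\pi\Z)^d$.
\end{enumerate}
\end{Theorem}

\subsection{Size of the exceptional set}

\begin{Lemma}\label{pencil}
Let $H,G$ be Hermitian $D\times D$ matrices with $\|G\|\le1$, and let $R\ge1$, $\delta>0$. Consider the $e\in\R$ for which
$$|(H+e-\rho G)\psi|\le\delta,\qquad|\la G\psi,\psi\ra|\le\delta$$
for some $\rho\in[-R,R]$ and some unit vector $\psi$. They are covered by $(2D)^CR$ intervals of length $\delta$, where $C$ is absolute.
\end{Lemma}
\begin{proof}
By Rellich's theorem \cite{Kato}, $X(\rho):=\rho G-H=\sum_a\mu_a(\rho)\Pi_a(\rho)$, with distinct analytic branches $\mu_a$ and analytic orthogonal projectors $\Pi_a$. With $Z=\sum_b\Pi_b'\Pi_b$ we have $\Pi_a'=[Z,\Pi_a]$. Hence
$$G=X'=\sum_b\mu_b'\Pi_b+[Z,X-e].$$
Take $e,\rho,\psi$ as in the statement, and let $\mu_a(\rho)$ be the eigenvalue nearest to $e$. Then $|\mu_a-e|\le\delta$ and $|\mu_b-\mu_a|\,|\Pi_b\psi|\le2\delta$ for all $b$. Evaluating the identity on $\psi$ gives
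\begin{equation}\label{slope}
|\mu_a'|\le\delta+\sum_b2\delta\|\Pi_b'\|_{\rm HS}+\sum_b\frac{5\delta^2|\mu_b'-\mu_a'|}{\delta^2+(\mu_b-\mu_a)^2}.
\end{equation}
So $|\mu_a'(\rho)|\le(2D+1)g(\rho)$ for one of the terms $g$ on the right.

The function $f(\rho,\mu)=\prod_a(\mu-\mu_a(\rho))$ is the square-free part of $\det(\mu-X(\rho))$, a polynomial of degree at most $D$. By Lagrange's formula and implicit differentiation, $\mu_a'$, $\Pi_a$ and $\Pi_a'$ are rational functions of $(\rho,\mu_a)$ of degree $O(D)$. The arc $(\rho,\mu_a,\mu_b)$ lies on an irreducible component of the curve $f(\rho,\mu)=f(\rho,\tilde\mu)=0$, whose degree is at most $D^2$. By B\'ezout's theorem, a polynomial of degree $O(D)$ vanishes on this arc either identically or at $O(D^3)$ points.

Consequently $\mu_b-\mu_a$, and the real and imaginary parts of the entries of $\Pi_b$, have $O(D^3)$ intervals of monotonicity. This gives $\int_{-R}^Rg\le(2D)^CR\delta$. Squaring the inequality $|\mu_a'|\le(2D+1)g$ shows in the same way that it defines $O(D^3)$ subintervals of $[-R,R]$. The image of each under $\mu_a$ has length at most $(2D+1)\int_{-R}^Rg$, and $e$ is within $\delta$ of one of these images.
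\end{proof}

\begin{Proposition}\label{cover}
For $p\ge2$, the part of $\CB(e^{-p},p^A)$ in a unit interval is covered by $\exp(CA\ln^2p)$ intervals of length $e^{-p}$. Here $C$ depends only on the dimensions and the bounds on $\partial_ES$, $\partial_E^2S$. In particular $\dim_H\CE=0$.
\end{Proposition}
\begin{proof}
Let $\delta=e^{-p}$ and $N=p^A$. Let $H(E)$ be the compression of $G\CK_E$ to polynomials of degree at most $N$, a Hermitian matrix of size $O(N^d)$. On an interval of length $\ell\ge\delta^{1/2}$ containing $E_0$,
$$H(E)=H(E_0)+(E-E_0)P+O(\ell^2),\qquad C^{-1}\le P\le C.$$
Multiply on both sides by $P^{-1/2}$ and rescale $\rho$ by a constant. By Lemma \ref{pencil}, the part of $\CB(\delta,N)$ in this interval is covered by $N^C$ intervals of length $\ell^2$. Start from $\ell=1/2$ and repeat $O(\ln p)$ times. The last assertion follows because $\sum_p\exp(CA\ln^2p-\sigma p)<\infty$ for every $\sigma>0$.
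\end{proof}

\section{Almost reducibility and proof of Theorem \ref{thm4}}\label{s4}

\subsection{One KAM step}

The next lemma combines the removal of resonances of \cite{E92,Cha} with two devices of Hou and You \cite{HY}: the exact elimination of non-resonant modes, and the use of Floquet theory when $d=2$. We give the proof because we need the commutation property in (b).

\begin{Lemma}\label{kam}
Let $\kappa=1/(40m)$, $r\in[r_0/2,r_0]$, and let $\eps=e^{-L}$ be small in terms of $m,r_0,\omega$. Suppose that $\|M-M^*\|\le\eps^{-\kappa}$ and $|F|_r\le\eps$. There are $\eps_+=e^{-L_+}$ with $L_+\ge L^3/2$, and a change of frame $(I+Y)R$ taking $M+F$ to $M_++F_+$, such that, with $r_+=r-1/L$:
\begin{enumerate}
\item[(a)] $|Y|_r\le\eps^{3/4}$, $|F_+|_{r_+}\le\eps_+$, and $|R^{\pm1}|_{r_+},\ \|M_+-M\|\le\eps_+^{-1/L}$.
\item[(b)] The spectrum of $M$ is divided into \emph{classes}, whose spectral projectors commute with $R$ and $M_+$. Eigenvalues $\lambda,\lambda'$ in one class satisfy $|\lambda-\lambda'-\la k,\omega\ra|\le\eps^{\kappa/2}$ for some $|k|\le L^C(1+|\lambda-\lambda'|)$. On the spectral subspace of a class, the spectrum of $M_+$ is within $\eps^{\kappa/2}$ of one element of the class.
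\item[(c)] $|\la k,\omega\ra|\ge\eps_+^{1/L}$ for $0<|k|\le LL_+$.
\item[(d)] If $\omega$ is Diophantine and $\eps$ is small in terms of $\gamma,\tau$, then $L_+\le L^C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\delta=\eps^\kappa$, $\delta_i=3^{i+1}m\delta$, $N_i=N_0L^{3i}$ and $i_*=m^2+2$.

\emph{Step 1: small divisors of $\omega$.} We choose $N_0\ge L$ and a subgroup $\CR\subset\Z^d$ such that
\begin{equation}\label{mod}
|k|\le N_{i_*},\quad|\la k,\omega\ra|\le\delta_{i_*}\quad\Longrightarrow\quad k\in\CR.
\end{equation}
If possible, take $N_0=L$ and $\CR=\{0\}$. This is always possible in the situation of (d). Otherwise $d=2$, and there is a primitive $q$ with $|q|\le L^C$ and $\mu:=|\la q,\omega\ra|\le\delta_{i_*}$. We then take $\CR=\Z q$ and $N_0=L^2|q|\delta/\mu\ge L|q|$. Since $N_{i_*}\mu\le L^C\delta$ and $\det(k,q)$ is an integer, (\ref{mod}) follows from
\begin{equation}\label{det}
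|\omega|\,|\det(k,q)|\le|k|\mu+|q|\,|\la k,\omega\ra|.
\end{equation}

\emph{Step 2: classes.} Join eigenvalues of $M$ at distance at most $\delta$, and call the resulting components \emph{blocks}. Block $a$ has a spectral projector $\pi_a$, and we choose an element $\lambda_a$ in it. The nilpotent part of the Schur form of $M$ has norm at most $C\|M-M^*\|$. So on the boundary $\mathcal C_a$ of the $\delta/3$-neighbourhood of the block,
\begin{equation}\label{res}
\|(\zeta-M)^{-1}\|\le C\delta^{1-2m}.
\end{equation}
Write $a\sim_ib$ if $|\lambda_a-\lambda_b-\la k,\omega\ra|\le\delta_i$ for some $|k|\le N_i$. These relations increase with $i$, so $\sim_i$ and $\sim_{i+1}$ coincide for some $i\le m^2$. Fix this $i$. Then $\sim_i$ is an equivalence relation, and it defines the classes. In each class choose one block $c$, and for each block $a$ of the class choose $|k_a|\le N_i$ with $|\lambda_a-\lambda_c-\la k_a,\omega\ra|\le\delta_i$.

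Call a triple $(a,b,k)$ with $|k|\le N_{i+1}$ \emph{resonant} if $a\sim_ib$ and $k-k_a+k_b\in\CR$, and \emph{non-resonant} otherwise. By (\ref{mod}), non-resonant triples satisfy $|\lambda_a-\lambda_b-\la k,\omega\ra|>\delta_{i+1}$.

\emph{Step 3: non-resonant modes.} Let $\mathcal PX$ be the sum of the terms $\pi_a\widehat X(k)\pi_be^{\ii\la k,\theta\ra}$ over non-resonant triples. Let $\mathcal TY=[M,Y]+\ii\partial_\omega Y$. On such a term, $\mathcal T$ is inverted by
$$\widehat X\mapsto\frac1{(2\pi\ii)^2}\oint_{\mathcal C_a}\oint_{\mathcal C_b}\frac{(\zeta-M)^{-1}\widehat X(\zeta'-M)^{-1}}{\zeta-\zeta'-\la k,\omega\ra}\,d\zeta'\,d\zeta.$$
By (\ref{res}), $\mathcal P$ and $\mathcal T^{-1}\mathcal P$ have norm at most $\delta^{-4m}=\eps^{-1/10}$ for $|\cdot|_r$.

The change $I+Y$ takes $M+F$ to $M+F'$ if and only if $\mathcal TY+F+FY=F'+YF'$. Setting $Y=-\mathcal T^{-1}\mathcal PX$ and $F'=X-\mathcal PX$, this becomes $X=F+FY-YF'$. The right side is a contraction of the ball $|X|_r\le2\eps$. We obtain $|Y|_r,|F'|_r\le\eps^{3/4}$ and $F'=F^{\rm res}+F^{\rm tail}$. Here $F^{\rm res}$ contains only resonant triples, and $F^{\rm tail}$ only modes $|k|>N_{i+1}$. Thus
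$$|F^{\rm tail}|_{r_+}\le e^{-L^2N_i}.$$

\emph{Step 4: resonant modes.} Since $F^{\rm res}$ commutes with the class projectors, we can work on the subspace of one class. The change $R_1=\sum_ae^{\ii\la k_a,\theta\ra}\pi_a$ takes $M+F^{\rm res}$ to $\lambda_c+\CN+\widetilde F$, where
$$\CN=M-\lambda_c-\sum_a\la k_a,\omega\ra\pi_a,\qquad\widetilde F=R_1^{-1}F^{\rm res}R_1.$$
All modes of $\widetilde F$ lie in $\CR$. By (\ref{res}), $\|\CN^j\pi_a\|\le C\delta^{2-2m}(C_1\delta)^j$ for $j\geq0$. Hence the norm
$$|v|_*=\sum_a\sum_{j\ge0}(2C_1\delta)^{-j}|\CN^j\pi_av|$$
satisfies $|v|\le|v|_*\le\delta^{-2m}|v|$. In this norm $\|\CN+F^{\rm res}(\theta)\|_*\le C\delta$ for $|\im\theta|\le r$, and $\|\sum t_a\pi_a\|_*=\max|t_a|$.

If $\CR=\{0\}$, take $R=R_1$ and $M_+=\lambda_c+\CN+F^{\rm res}(0)$.

If $\CR=\Z q$, write $\widetilde F(\theta)=f(\la q,\theta\ra)$ and solve $\la q,\omega\ra Z'(s)=\ii(\CN+f(s))Z(s)$ with $Z(0)=I$. Let $v=q/|q|^2$. Then $R_1(sv)Z(s)$ solves the linear equation with coefficient
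$$\ii\sum_a\la k_a,v\ra\pi_a+\ii\la q,\omega\ra^{-1}\big(\CN+F^{\rm res}(sv)\big).$$
For $|\im s|\le r|q|$, its $*$-norm is at most $N_i/|q|+C\delta/\mu\le2N_i/|q|$. Therefore $\|Z(s)^{\pm1}\|\le e^{CN_i}$ on the rectangle $|\re s|\le2\pi$, $|\im s|\le r|q|$, and $\|Z(2\pi)^{\pm1}\|_*\le e^{4\pi N_i/|q|}$.

Write $Z(2\pi)=e^{2\pi\ii X}$, using a logarithm whose cut is at angular distance at least $\pi/m$ from the spectrum. The spectral radius of $X$ is at most $3N_i/|q|$. Cauchy's formula and Cramer's rule give $\|X\|\le e^{CN_i}$. By the Schur form, $\|e^{\pm\ii sX}\|\le e^{CN_i}$ on the same rectangle. The function $Z(s)e^{-\ii sX}$ is $2\pi$-periodic, and we take
$$R(\theta)=R_1(\theta)Z(\la q,\theta\ra)e^{-\ii\la q,\theta\ra X},\qquad M_+=\lambda_c+\la q,\omega\ra X.$$

\emph{Step 5: conclusion.} In both cases $R$ takes $M+F^{\rm res}$ to $M_+$. The spectrum of $M_+$ on the class is within $L^C\delta$ of $\lambda_c$, and $|R^{\pm1}|_{r_+},\|M_+-M\|\le e^{CN_i}$. Put $F_+=R^{-1}F^{\rm tail}R$ and $L_+=L^2N_i/2$. This gives (a) and (d). By (\ref{mod}), $|\la k,\omega\ra|\ge\delta/N_0$ for $0<|k|\le N_{i+1}$, which gives (c).

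For (b) take $k=k_a-k_b$. If $\CR=\{0\}$, then $|k|\le L^C$. If $\CR=\Z q$, subtract from $k$ the nearest multiple of $q$. This changes $\la k,\omega\ra$ by at most $L^C\delta$. The new vector has length at most $|q|+|\det(k,q)|/|q|$, and (\ref{det}) bounds this as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

Iterate Lemma \ref{kam}, with $B_0=I$ and $B_{j+1}=B_j(I+Y_j)R_j$. In the frame $\Psi_j=\Psi B_j$ the system reads $M_j+F_j$. With $\eps_j=e^{-L_j}$ and $j\ge1$, we have
\begin{equation}\label{iter}
|F_j|_{r/2}\le\eps_j,\qquad|B_j^{\pm1}|_{r/2},\ \|M_j-M_0\|\le\eps_j^{-2/L_{j-1}}.
\end{equation}
By (b), the spectra of the $M_j$ stay bounded. If $\pi$ is a sum of class projectors at step $j$, then it commutes with $R_j$ and $M_{j+1}$, so
\begin{equation}\label{proj}
|B_{j+1}\pi B_{j+1}^{-1}-B_j\pi B_j^{-1}|_{r/2}\le\|\pi\|\,\eps_j^{1/2}.
\end{equation}
If this is so for all large $j$, then $B_j\pi B_j^{-1}$ converges to an analytic projector. The limit commutes with $M_0+F_0+\ii\partial_\omega$, because $B_j[F_j,\pi]B_j^{-1}\to0$.

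We call a sequence indexed by $j$ \emph{negligible} if it is $O(\eps_j^c)$ for some $c>0$, and \emph{moderate} if it is $O(\eps_j^{-c})$ for every $c>0$. Every numerical sequence has a subsequence that is negligible or has a moderate inverse.

\medskip\noindent\emph{Proof of (1).} By (b), the ordered imaginary parts of the eigenvalues move by at most $2\eps_j^{\kappa/2}$ at step $j$. So they converge, with error $O(\eps_j^{\kappa/2})$. For large $j$, no class contains eigenvalues corresponding to different limits. Hence the spectral projector $\pi_\chi$ of $M_j$ for the eigenvalues with $-\im\lambda$ near a limit $\chi$ is independent of $j$. By (\ref{proj}) it defines an analytic invariant bundle $V_\chi$. In the frame $\Psi_j$, the projector on $V_\chi$ is $\pi_\chi+O(\eps_j^{1/3})$.

Let $U_\chi$ be the range of $\pi_\chi$. For a solution $y$ in $V_\chi$, the component $y_\chi=\pi_\chi y$ satisfies $\dot y_\chi=\ii M_jy_\chi+O(\eps_j|y_\chi|)$. Rescaling the Schur form gives a basis of $U_\chi$, of moderate distortion, in which $M_j$ is diagonal up to $1/L_j$. In this basis the logarithmic derivative of $|y_\chi|$ is $\chi+O(1/L_j)$. Since $j$ is arbitrary, (1) follows.

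\medskip\noindent\emph{Normalized frames.} By a diagonal argument, pass to a subsequence along which, for each pair of eigenvalues of $M_j$ and each $A\in\mathbb N$, the quantity
$$\min_{|k|\le AL_j}|\lambda-\lambda'-\la k,\omega\ra|$$
is negligible or has a moderate inverse. Being negligible for some $A$ is an equivalence relation. We call its classes \emph{groups}. For each group $g$ choose $\rho_g$ and vectors $k_\lambda=O(L_j)$ such that $\lambda-\la k_\lambda,\omega\ra-\rho_g$ is negligible for $\lambda\in g$, with $k_\lambda=0$ for one $\lambda$. For groups in $U_0$ we take $\rho_g$ real.

By (c), $\la k,\omega\ra^{-1}$ is moderate uniformly for $0<|k|\le AL_j$. So two eigenvalues with different $(g,k_\lambda)$ have a difference with moderate inverse, and the corresponding spectral projectors are moderate. Let $D(\theta)$ act as $e^{\ii\la k_\lambda,\theta\ra}$ on the generalized eigenspace of $\lambda$. In the frame $\widetilde\Psi=\Psi_jD$, the system reads $\widetilde M+O(\eps_j^{4/5})$ on $\T^d$, where
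$$\widetilde M=\bigoplus_g(\rho_g+\CN_g),$$
and each $\CN_g$ is moderate with negligible spectrum.

The form $\widetilde G=\widetilde\Psi^*G\widetilde\Psi$ is invariant, so
\begin{equation}\label{form}
\ii\partial_\omega\widetilde G=\widetilde G\widetilde M-\widetilde M^*\widetilde G+O(\eps_j^{3/4}).
\end{equation}
It is bounded by $\eps_j^{-C}$ on a fixed strip. So its modes $|k|>AL_j$ sum to $O(\eps_j)$ if $A$ is large. For $|k|\le AL_j$ and groups $g,g'$ in $U_0$, the divisor $\rho_g-\rho_{g'}-\la k,\omega\ra$ has a moderate inverse unless $g=g'$ and $k=0$. Solving (\ref{form}) mode by mode with Cramer's rule, we find that, as forms on $U_0$,
\begin{equation}\label{diag}
\widetilde G(\theta)=\bigoplus_gG_g+O(\eps_j^{1/2}).
\end{equation}
Here $G_g$ is constant and moderate, and $\CN_g$ is $G_g$-symmetric up to a negligible error.

\medskip\noindent\emph{Proof of (2).} The hypothesis $E\notin\CE$ is used in the following form.
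\begin{quote}
$(*)$ Given $c,A>0$, for all large $j$ there are no real $|\rho|\le A$ and polynomial $\phi$ of degree at most $L_j^A$ with $\|\phi\|=1$, $\|(M_j+\ii\partial_\omega-\rho)\phi\|\le\eps_j^c$ and $|\la G\Psi_j\phi,\Psi_j\phi\ra|\le\eps_j^c$.
\end{quote}
Indeed, if $(*)$ failed, truncate $\Psi_j$ at degree $L_j^2$, apply it to $\phi$, and normalize. By (\ref{iter}) we would get $E\in\CB(\eps_j^{c'},L_j^{A+2})$ for some $c'>0$ and infinitely many $j$, hence $E\in\CE$.

Let $g$ be a group in $U_0$. We claim that $\CN_g$ is negligible along a subsequence. By Cayley--Hamilton, $\CN_g^m$ is negligible. Passing to a subsequence, let $l\ge0$ be such that $\|\CN_g^l\|^{-1}$ is moderate and $\CN_g^{l+1}$ is negligible. Suppose that $l\ge1$, and take a moderate $v$ for which $v'=\CN_g^lv$ is a unit vector. Then $\CN_gv'$ is negligible. So is $\la G_gv',v'\ra$, since it differs negligibly from $\la G_g\CN_g^{l+1}v,\CN_g^{l-1}v\ra$. After normalization, $\phi=Dv'$ contradicts $(*)$. This proves the claim.

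Now apply $(*)$ to $Dv$ for arbitrary unit vectors $v$ in the subspace of $g$. It shows that $\min_v|\la G_gv,v\ra|$ has a moderate inverse. In particular $G_g$ is definite. Let $U_\pm$ be the sum of the subspaces on which $\pm G_g>0$, with spectral projectors $\pi_\pm$. By (\ref{diag}), $\pm G\ge\eps_j^{o(1)}$ on $\Psi_j(\theta)U_\pm$ for every $\theta$.

Fix a large $j_0$ in the subsequence and keep the corresponding $\pi_\pm$, so that $\|\pi_\pm\|\le\eps_{j_0}^{-\kappa/8}$. We show that $\pi_\pm$ are sums of class projectors at every step $j\ge j_0$. Consider the first step $j$ at which this fails. By (\ref{proj}), $\Psi_jU_\pm$ is within $\eps_{j_0}^{1/3}$ of $\Psi_{j_0}U_\pm$, so $\pm G>0$ on it. Failure means that $M_j$ has unit eigenvectors $v_\pm\in U_\pm$ whose eigenvalues $\lambda_\pm$ lie in one class. Take $k$ from (b) for the pair $\lambda_+,\lambda_-$, and put
$$\phi=\cos\vartheta\,e^{\ii\la k,\theta\ra}v_++\sin\vartheta\,v_-,\qquad\rho=\re\lambda_-.$$
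For some $\vartheta\in[0,\pi/2]$ we have $\la G\Psi_j\phi,\Psi_j\phi\ra=0$. Moreover $\|\phi\|\ge\frac12\eps_j^{\kappa/8}$ and $\|(M_j+\ii\partial_\omega-\rho)\phi\|\le C\eps_j^{\kappa/2}$. This contradicts $(*)$ with $c=\kappa/4$.

So (\ref{proj}) produces analytic invariant bundles $V_\pm$ within $\eps_{j_0}^{1/3}$ of $\Psi_{j_0}U_\pm$. They are therefore definite and trivial.

\medskip\noindent\emph{Proof of (3).} In the frame $\widetilde\Psi$, complex conjugation is $v\mapsto X(\theta)\bar v$ with $X=\widetilde\Psi^{-1}\overline{\widetilde\Psi}$. Since the flow is real,
$$-\ii\partial_\omega X=\widetilde MX+X\overline{\widetilde M}+O(\eps_j^{3/4}).$$
Argue as for (\ref{diag}), along a further subsequence. Up to $O(\eps_j^{1/2})$, $X$ contains only the terms $(g,g',k)$ with $k=O(L_j)$ and $\rho_g+\bar\rho_{g'}-\la k,\omega\ra$ negligible. Each $g$ has at most one such pair $(g',k)$. Call its vector $k_g$, and put $k_g=0$ if there is none. By symmetry $k_{g'}=k_g$.

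Multiply the frame by $e^{\ii\la k_g,\theta\ra/2}$ on each group. In the new frame, defined on $(\R/4\pi\Z)^d$, conjugation is constant up to a negligible error. The same is then true of the real-linear projector $\Pi(\theta)$ on the real part of $V_\chi$. Since $\|\Pi(\theta)-\Pi(0)\|<1$, the map $\Pi(\theta)$ sends the range of $\Pi(0)$ isomorphically onto its own range. This is a trivialization. \qed

\section{Proof of Theorem \ref{thm1} and \ref{thm2}}\label{s5}

System (\ref{cl}) is a monotone family, and $M_0=G\,{\rm diag}(\nu,\nu)$ is Hermitian. So Theorem \ref{thm4} applies at every $E$, with $\Psi=I$. Part (1) of that theorem and Lemma \ref{meta} give (\ref{exp}). If $\chi(E)>0$, the top bundle is uniformly expanded and dominates the others. This property is open, so $\CO$ is open.

\medskip\noindent\emph{Normal forms.} Let $E\notin\CE$. The forms $\pm G$ on $V_\pm$ define an analytic invariant metric on $V_0$. If $E\notin\CO$, then $V_0$ is everything, and Lemma \ref{polar} gives Theorem \ref{thm1}(1) and (\ref{bdd}). This completes the proof of Theorem \ref{thm2}.

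Let $E\in\CO\setminus\CE$. The bundles $V_\chi$ and $V_{\chi'}$ are symplectically orthogonal unless $\chi+\chi'=0$. A trivial analytic bundle has an analytic frame, by approximation and projection. By Theorem \ref{thm4}(3), we can choose a real analytic frame of $\bigoplus_{\chi>0}V_\chi$ on the cover, and the dual frame of $\bigoplus_{\chi<0}V_\chi$.

On the real part of $V_0$, the metric $P$ of Lemma \ref{polar} defines a complex structure. Its two eigenbundles are maximal $G$-definite subbundles of $V_0$. They are thus isomorphic to $V_\pm$, hence trivial. So the real part of $V_0$ has an analytic symplectic frame that is orthonormal for $P$.

Together these frames form a symplectic matrix. In the new variables the Hamiltonian is $\la\Lambda x',\xi'\ra$ plus a quadratic form in $(x'',\xi'')$ whose flow preserves $|x''|^2+|\xi''|^2$. Quantization gives Theorem \ref{thm1}(2).

\medskip\noindent\emph{Measure of $\CO$.} Let $\omega$ be Diophantine, and start the iteration with $\eps=\eps_0$. Constants may now depend on $\nu$, $l_1$ and $l_2$. We use a unitary basis in which $G={\rm diag}(I,-I)$ and $M_0={\rm diag}(\nu,-\nu)$.

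Let $E\in\CO$. Let $j\ge1$ be the first index for which $M_j$ has an eigenvalue $\lambda$ with $|\im\lambda|\ge\eps_j^{1/4}$, and let $v$ be an eigenvector. Let $\psi=(\psi_+,\psi_-)$ be the normalized truncation of $B_jv$ at degree $N=L_j^2$. Truncation commutes with $M_0+\ii\partial_\omega$, so (\ref{iter}) gives $\|(\CK_E-\lambda)\psi\|\le\eps_j^{1/2}$. Since $G\CK_E$ is symmetric, $|\la G\psi,\psi\ra|\le\eps_j^{1/4}$. Thus $\|\psi_\pm\|\ge1/2$, and $\lambda$ is within $CN$ of some $\nu_a(E)$ and of some $-\nu_b(E)$. It follows that $|E|+|\lambda|\le CN$.

If $j\ge2$, then $|\im\lambda|\le2\eps_{j-1}^{\kappa/2}$, by (b) and the minimality of $j$. By (d), $E\in\CB(e^{-p},p^A)\cap[-p^A,p^A]$ for a fixed $A$ and $p=\lfloor\kappa L_{j-1}/4\rfloor\ge cL_0^3$. By Proposition \ref{cover}, these $E$ have total measure at most $\eps_0$.

If $j=1$, then $N\le L_0^C$. Put $h=\eps_0^{1/4}$. Let $\Omega_\pm$ be the set of sites $(a,k)$, $|k|\le N$, with
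$$|\pm\nu_a(E)-\la k,\omega\ra-\lambda|\le h.$$
By the Diophantine condition, each $a$ occurs at most once in $\Omega_\pm$. The part of $\psi_\pm$ outside $\Omega_\pm$ has norm at most $2\eps_0/h$, so both sets are non-empty. Let $k_*$ be a shortest difference $k-k'$ with $(a,k)\in\Omega_+$ and $(b,k')\in\Omega_-$.

Let $A_\pm(E)$ be the compressions to $\Omega_\pm$ of the two diagonal blocks of $\CK_E$. They are Hermitian. The coupling between $\Omega_+$ and $\Omega_-$ is $O(\eps_0e^{-r|k_*|})$. So each of $A_\pm$ has an eigenvalue within
$$\zeta=C\big(\eps_0^{7/4}+\eps_0e^{-r|k_*|}\big)$$
of $\lambda$. For fixed $\Omega_\pm$, the ordered eigenvalues of $\pm A_\pm(E)$ increase with speed at least $l_1/2$. Hence $A_+$ and $A_-$ have $2\zeta$-close eigenvalues only on a set of $E$ of measure $C\zeta$. This set is unchanged by a common translation of $\Omega_\pm$ in $k$.

It remains to count the pairs $\Omega_\pm$ up to translation. Fix $a,b,k_*$, and translate so that $k'=0$. The condition $|\nu_a+\nu_b-\la k_*,\omega\ra|\le2h$ confines $E$ to an interval of length $Ch$. Any site $(a',k)\in\Omega_\pm$ has $|k|\le2N$ and $|\pm\nu_{a'}+\nu_b-\la k,\omega\ra|\le2h$. On that interval, $k$ is therefore determined by $a'$ and the sign. So there are $O(1)$ pairs for each $k_*$. Summing $C\zeta$ over $|k_*|\le2N$ gives $C\eps_0$, which proves Theorem \ref{thm1}(3). \qed

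\section{Proof of Theorem \ref{thm3} and Proposition \ref{examples}}\label{s6}

Now $S=ES_0+w(\theta)$ with $S_0>0$. Let $T=2\pi/|\omega_1|$ and $\alpha=T\omega_2$. The Poincar\'e cocycle is $A(x)=\Phi^T(0,x)$ over $x\mapsto x+\alpha$, and $A_j$ denotes its $j$-th iterate. In this section $z=x+\ii y$ is the complexified phase. The flow identifies invariant objects for $A$ with invariant objects on $\T^2$, preserving analyticity and integrability. Integrals over tori are normalized.

\subsection{Complex one-frequency cocycles}

For an analytic ${\rm GL}(m,\C)$ cocycle $A$ over an irrational rotation, let $\chi_1(y)\ge\dots\ge\chi_m(y)$ be the exponents of $A(\cdot+\ii y)$, and let $\chi^l=\chi_1+\dots+\chi_l$. We use the following results of Avila, Jitomirskaya and Sadel \cite[Theorems 1.2--1.5 and \S3]{AJS}.
\begin{itemize}
\item $\chi^l$ is continuous in $A$ and convex in $y$.
\item For some $y_0>0$, each $\chi_l$ is affine on $[0,y_0]$, with slope in $\frac1{m!}\Z$.
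\item If $\chi_l>\chi_{l+1}$ on $(0,y_0)$, there is a holomorphic dominated splitting on the annulus $0<y<y_0$, whose fast bundle has rank $l$.
\end{itemize}
Let $\Pi(z)$ be the projector on this fast bundle. A projector $\Pi$ of rank $l$ is a fixed linear function of $\Lambda^l\Pi$, because $\tr(\Pi X)=\tr(\Lambda^l\Pi\cdot d\Lambda^l(X))$ for all $X$. From now on $j\to\infty$ through the denominators of the convergents of $\alpha/2\pi$.

\begin{Lemma}\label{annulus}
There are zero-free entire periodic functions $c_j$, with $|c_j(x+\ii y)|=e^{j\chi^l(y)}$ for $0\le y\le y_0$, such that $\Lambda^lA_j/c_j\to\Lambda^l\Pi$ locally uniformly in $0<y<y_0$.
\end{Lemma}
\begin{proof}
The fast line of $\Lambda^lA$ has a zero-free holomorphic section $u$ on the annulus. Write $\Lambda^lA(z)u(z)=c(z)e^{\varphi(z)}u(z+\alpha)$, where $c(z)={\rm const}\cdot e^{-\ii Dz}$, $D\in\Z$, and $\varphi$ has mean zero. Then $\ln|c|=\chi^l(y)$. Put $c_j(z)=\prod_{0\le i<j}c(z+i\alpha)$.

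For denominators $j$, the sum $|\sum_{i<j}e^{\ii ki\alpha}|$ is at most $C|k|$ and tends to $0$ for each $k\ne0$. So the $j$-th Birkhoff sum of $\varphi$ tends to $0$. Since $j\alpha\to0$ in $\T$, we get $\Lambda^lA_ju/c_j\to u$. On the complementary bundle, $\Lambda^lA_j/c_j\to0$ by domination.
\end{proof}

Fix $0<y_1<y_0$. A holomorphic function $f$ on $0<y\le y_1$ is of \emph{Smirnov class} if $\beta f$ is bounded for some bounded outer function $\beta$ of $e^{\ii z}$. Such functions obey the maximum principle. If the boundary values of $f$ on $y=0$ are integrable, their Fourier coefficients are the Laurent coefficients of $f$ (Smirnov's theorem, see \cite{Dur}). One half of these coefficients decays exponentially. Hence:
\begin{quote}
(R) If $f$ is of Smirnov class, with integrable boundary values that are real or Hermitian, then these boundary values are analytic.
\end{quote}

\subsection{A measurable metric on the centre}

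Let $E_0\in\R$ have $2n_e$ zero exponents. We may assume $n_e\ge1$, and we put $n_h=n-n_e$. Let $V^u\oplus V^c\oplus V^s$ be the Oseledets splitting by the sign of the exponent, with projectors $\Pi^u,\Pi^c,\Pi^s$. Part (1) of the next lemma adapts the argument of Kotani and Simon \cite{KS}.

\begin{Lemma}\label{kotani}
For a.e.\ such $E_0$ the following holds.
\begin{enumerate}
\item $V^c\otimes\C$ has a measurable frame $X\in L^2$ in which $X^*GX=G_0$ is constant and invertible, and the flow is unitary and commutes with $G_0$. In particular $\Pi^c=XG_0^{-1}X^*G\in L^1$.
\item Along a subsequence of $j$, the non-negative functions $f_j=\ln\|\Lambda^{n_h}A_j\|-\ln|\det A_j|_{V^u}|$ are uniformly integrable.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $\im E=\eta>0$, solutions $v(t)$ satisfy $\frac d{dt}\la Gv,v\ra=-2\eta\la S_0v,v\ra$. So there is an exponential dichotomy $\mathcal S\oplus\CU$, holomorphic in $E$, with $G>0$ on the stable bundle $\mathcal S$ and $G<0$ on $\CU$. Let $\sigma$ be $1$ on $\mathcal S$ and $-1$ on $\CU$, and put $\Gamma=\sigma G$. For $v=v_s+v_u$,
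\begin{equation}\label{gam}
\re\la\Gamma Gv,Gv\ra=\la Gv_s,v_s\ra-\la Gv_u,v_u\ra.
\end{equation}
Thus the Hermitian part $\re\Gamma$ is positive. By the theorems of Fatou and Fubini, for a.e.\ $E_0$ the objects $\Gamma,\mathcal S,\CU$ have invariant limits at $E_0+\ii0$, for a.e.\ $\theta$.

The first variation formula for the sum of the exponents on $\CU$ gives
$$\partial_\eta\chi^n(E)=\tfrac12\int\tr(S_0\re\Gamma)\,d\theta.$$
This is a positive harmonic function, so for a.e.\ $E_0$ it is bounded as $\eta\downarrow0$. Hence $Q=\re\Gamma(E_0+\ii0)$ is in $L^1$, and $\chi^n(E_0+\ii\eta)\le\chi^n(E_0)+C\eta$.

We bound $\chi^{n_h}$ from below as in Avila's global theory \cite{Avi}. If $n_h\ge1$, the dominated splitting of rank $n_h$ at a small height $y_1$ persists for $E$ near $E_0$. There $\chi^{n_h}(E,y_1)$ is Lipschitz in $E$, and its slope $D$ in $y$, a winding number, is constant. By convexity, $\chi^{n_h}(E,0)\ge\chi^{n_h}(E,y_1)-Dy_1$, with equality at $E_0$. Since $\chi^n(E_0)=\chi^{n_h}(E_0)$, we obtain
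$$(\chi_{n_h+1}+\dots+\chi_n)(E_0+\ii\eta)\le C\eta.$$

Let $\mu(\theta)\le1$ be the $n_e$-th largest eigenvalue of the form $-G$ on $\CU$. Every $n_e$-plane in $\CU$ contains a unit vector with $-\la Gv,v\ra\le\mu$. So its volume for the metric $-G$ grows at a rate at least $c\eta/\mu$. Therefore $\int\mu^{-1}d\theta\le C$, and by Fatou's lemma $\mu^{-1}\in L^1$ at $E_0+\ii0$. The same holds for $\mathcal S$.

At $E_0+\ii0$, the form $G$ thus has rank at least $n_e$ on each of $\CU$ and $\mathcal S$. By (\ref{gam}), ${\rm rank}\,Q$ is the sum of these two ranks. On the other hand $\Phi^tQ(\theta)(\Phi^t)^*=Q(\theta+t\omega)$, so the range of $Q$ carries an invariant measurable metric. By recurrence it lies in $V^c\otimes\C$. Hence it equals $V^c\otimes\C$, and both ranks are $n_e$. The form $G$ is non-degenerate on $V^c\otimes\C$, and its eigenvalues relative to this metric are constant by ergodicity. An orthonormal eigenframe $X$ satisfies $XX^*=Q$. This proves (1).

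By dominated convergence and the continuity of $\chi^n$, the sum of the exponents on $\CU(E_0+\ii0)$ is $\chi^n(E_0)=\chi^{n_h}(E_0)$. The quotient of $\CU$ by the kernel of $G|_\CU$ carries the invariant metric $-G$, so its exponents vanish. The kernel has dimension $n_h$ and is therefore $V^u\otimes\C$. The logarithm of the Euclidean Jacobian of $A_j$ on the quotient is bounded in modulus by $n|\ln\mu(x)|+n|\ln\mu(x+j\alpha)|$, which is uniformly integrable. Also $\|\Lambda^{n_h}A_j\|\le\|\Lambda^nA_j\|$. So for (2) it suffices to control $\ln\|\Lambda^nA_j\|-\ln|\det A_j|_\CU|$.

In a unitary basis where $G={\rm diag}(I,-I)$, write $\CU=\{(\Theta v,v)\}$ with $\|\Theta\|\le1$, and let $(\mathsf c,\mathsf d)$ be the lower block row of $A_j$. For $\im E\ge0$, $A_j$ does not increase $G$. Hence $\mathsf d$ is invertible and $\|\mathsf d^{-1}\mathsf c\|\le1$. For real $E$, the singular values of $A_j$ are $e^{\pm s_i}$ and those of $\mathsf d$ are $\cosh s_i$. It follows that
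$$0\le\ln\|\Lambda^nA_j\|-\ln|\det A_j|_\CU|\le C-\re h_j,\qquad h_j=\ln\det(I+\mathsf d^{-1}\mathsf c\,\Theta).$$
The function $h_j$ is holomorphic in $\im E>0$, with $|\im h_j|\le n\pi/2$, and it is uniformly bounded at $E=\ii$. Hence $\iint|h_j|^2(1+E^2)^{-1}dE\,dx\le C$ on the real axis. By Fatou's lemma, $\liminf_j\int|h_j|^2dx<\infty$ for a.e.\ $E_0$. This proves (2).
\end{proof}

\subsection{Analyticity of the centre}

We fix $E_0$ as in Lemma \ref{kotani}.

\begin{Lemma}\label{centre}
The projector $\Pi^c$ agrees a.e.\ with an analytic function.
\end{Lemma}
\begin{proof}
We may assume $n_h\ge1$. Write $\widehat A=\Lambda^{n_h}A$. Let $\Pi(z)$ and $c_j$ be given by Lemma \ref{annulus} with $l=n_h$, and put $\tau_j=\tr\widehat A_j$. Then $\tau_j/c_j\to1$ in the annulus.

On the real line, let $u_0$ be a measurable unit section of $\Lambda^{n_h}V^u$, and write $\widehat A_j(x)u_0(x)=m_j(x)u_0(x+j\alpha)$. By Oseledets' theorem and the continuity of translations in measure, $\widehat A_j/m_j\to\Lambda^{n_h}\Pi^u$ in measure. So $g_j=\ln|\tau_j/m_j|\to0$ in measure. Since $g_j\le f_j+C$, we have $\int g_j^+\to0$ along the subsequence of Lemma \ref{kotani}(2).

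Let $z_i$ be the zeros of $\tau_j$ in $0<y<y_1$. We have $\int\ln|m_j|=j\chi^{n_h}(0)$, and $\tau_j/c_j$ does not wind on $y=y_1$. Jensen's formula gives
$$\int g_j=\int\ln|\tau_j/c_j|(x)\,dx=\sum_i\im z_i+o(1).$$
Hence $\sum_i\im z_i\to0$ and $\int|g_j|\to0$. The Blaschke product $b_j$ in $e^{\ii z}$ with these zeros, taken positive at the origin, therefore tends to $1$ in $H^2$.

The function $Z_j=b_j\widehat A_j/\tau_j$ is meromorphic near the closed annulus, with poles only on $y=0$. So it is of Smirnov class. It tends to $\Lambda^{n_h}\Pi$ inside, and to $\Lambda^{n_h}\Pi^u$ in measure on $y=0$. There $\ln^+\|Z_j\|=(f_j-g_j)^+$ is uniformly integrable, so it converges in $L^1$. Thus the outer functions $\beta_j$ with modulus $\exp(-\ln^+\|Z_j\|)$, positive at the origin, converge in $H^2$ to an outer function $\beta$.

The products $\beta_jZ_j$ are uniformly bounded on the annulus. Passing to the limit in their Fourier coefficients, we see that $\beta\Lambda^{n_h}\Pi$ is bounded, with boundary values $\beta\Lambda^{n_h}\Pi^u$. So $\Pi$ is of Smirnov class, with boundary values $\Pi^u$.

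Since $\Pi^s=J^{-1}(\Pi^u)^\top J$, the function $I-\Pi-J^{-1}\Pi^\top J$ is of Smirnov class with boundary values $\Pi^c$. These are real and, by Lemma \ref{kotani}(1), integrable. Now apply (R).
\end{proof}

So $V^c$ and its symplectic complement $V^h$ are analytic. It remains to construct the metric.

\begin{Lemma}\label{blocks}
$V^c\otimes\C$ is a direct sum of analytic invariant subbundles $V$ with the following property: for some $D\in\frac1{(2n)!}\Z$, all exponents on $V$ equal $Dy$ for small $|y|$.
\end{Lemma}
\begin{proof}
Choose an analytic frame of $V^c\otimes\C$ over the circle. In this proof $A(x)$, $G(x)$ and $X(x)$ are written in that frame. By Lemma \ref{kotani}(1), $A_j(x)=X(x+j\alpha)U_j(x)X(x)^{-1}$, where $U_j$ is unitary and commutes with $G_0$, and $b=\|X\|+\|X^{-1}\|\in L^2$.

The exponents are $\chi_l(y)=D_ly$ on $[0,y_0]$. Suppose that $D_l>D_{l+1}$, and take $\Pi$ and $c_j$ from Lemma \ref{annulus}. Now $|c_j|=1$ on $y=0$. Let $\beta$ be outer with modulus $b^{-l}$. The functions $\beta(z)\beta(z+j\alpha)\Lambda^lA_j/c_j$ are uniformly bounded on both boundary circles, hence on the annulus. So $\beta^2\Lambda^l\Pi$ is bounded, and the boundary values converge weakly.

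It follows that on $y=0$, $\Lambda^l(X^{-1}\Pi X)$ is the weak limit of the unitary matrices $\Lambda^lU_j/c_j$. It is thus a contraction commuting with $\Lambda^lG_0$. An idempotent contraction is an orthogonal projector. Hence $X^{-1}\Pi X$ is an orthogonal projector commuting with $G_0$. Therefore $\|\Pi\|\le b^2\in L^1$, and $G\Pi$ is Hermitian on $y=0$. By (R), $\Pi$ extends analytically across $y=0$.

The ranges $V$ of the successive differences of these projectors are analytic, invariant and $G$-non-degenerate. Each has a single exponent $Dy$ for $y\ge0$. The identity $A(\bar z)^*G(z+\alpha)A(z)=G(z)$ gives the same formula for $y<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The next lemma lets us apply Theorem \ref{thm4}. Its first half factorizes an almost invariant metric; factorization of metrics on a strip is applied to almost reducibility in \cite{IM}. Its second half is the embedding argument of You and Zhou \cite{YZ}.

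\begin{Lemma}\label{near}
Let $V$ be a complex analytic invariant subbundle over $\T^2$ whose Poincar\'e cocycle has only zero exponents for small $|y|$. There are $r>0$ and a Hermitian $M_0$ such that, in suitable frames of $V$, the system reads $M_0+F$ with $|F|_r$ arbitrarily small.
\end{Lemma}
\begin{proof}
Write the cocycle $A$ in a holomorphic frame near a thin closed strip $|y|\le h$. By unique ergodicity \cite{Fur}, its iterates grow uniformly subexponentially on $y=\pm h$. For $\varsigma>0$, define on these lines
$$P=\sum_{i\in\Z}e^{-2\varsigma|i|}A_i^*A_i.$$
Then $e^{-2\varsigma}P\le A^*P(\cdot+\alpha)A\le e^{2\varsigma}P$. Apply the Wiener--Masani theorem \cite{WM}, transported to the strip $|y|<h$ in $\C$. It gives a holomorphic $Z$ with $Z^{\pm1}$ bounded and $Z^*Z=P$ a.e.\ on the boundary, unique up to a constant unitary left factor. By uniqueness, $Z(z+2\pi)=U_\varsigma Z(z)$ with $U_\varsigma$ unitary.

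By the maximum principle, $A_\varsigma=Z(\cdot+\alpha)AZ^{-1}$ satisfies $\|A_\varsigma^{\pm1}\|\le e^\varsigma$ on the strip. Along a sequence $\varsigma\to0$, it converges locally uniformly to a holomorphic unitary function, hence to a constant $U$. We may assume that $U_\varsigma$ converges too, and its limit commutes with $U$. Write $U_\varsigma=e^{2\pi\ii\Xi_\varsigma}$, using a branch of the logarithm that is continuous near the spectrum of the limit. Then $e^{-\ii z\Xi_\varsigma}Z$ is periodic. It conjugates $A$ to a cocycle that converges in $|\cdot|_{h/2}$ to a constant unitary matrix $e^{\ii TM_0}$. We may take $M_0={\rm diag}(\lambda_a)$ real.

Let $\mathcal X$ be the space of $F$ on $\T^2$ whose modes satisfy $|\la k,\omega\ra|\le2\|M_0\|+|\omega_1|$, with norm $\sum\|\widehat F(k)\|e^{h|k_2|/2}$. This norm dominates a multiple of $|F|_r$ for some $r>0$. The map sending $F$ to the Poincar\'e cocycle of $M_0+F$ is analytic from $\mathcal X$ to the space with norm $|\cdot|_{h/2}$. Up to a constant unitary factor, its differential at $0$ multiplies the entry $(a,b)$ of the mode $k$ by
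$$\int_0^Te^{\ii t(\la k,\omega\ra-\lambda_a+\lambda_b)}\,dt.$$
For each $a,b,k_2$, this has modulus at least $2T/\pi$ for a suitable $k_1$. So the differential is onto, and the map is open at $0$. Our conjugated cocycles are therefore Poincar\'e cocycles of systems $M_0+F$ with $|F|_r\to0$. Transporting the conjugacy along the two flows gives the frame on $\T^2$.
\end{proof}

Pull the system back by $\theta\mapsto(2n)!\,\theta$, so that the slopes $D$ of Lemma \ref{blocks} become integers. For each $D\in\Z$ we fix an auxiliary line bundle, as follows. Let $\mathcal L\subset\T^2\times\C^2$ be an analytic line bundle with orthogonal projector $\pi(\theta)$. The unitary flow $\dot v=[\partial_\omega\pi,\pi]v$ preserves $\mathcal L$. Its Poincar\'e multiplier on $\mathcal L$ has winding number equal, up to sign, to the Chern number. Since there are analytic maps $\T^2\to\C{\rm P}^1$ of every degree, we can choose $\mathcal L=\mathcal L_D$ with exponent $-Dy$.

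The tensor product of our system with this unitary system is again a monotone family, for the form $G\otimes I$. By Theorem \ref{thm4}, its exceptional set $\CE_D$ has measure zero. Let $E_0$ be as in Lemma \ref{kotani} and outside $\bigcup_D\CE_D$.

Let $V$ be a bundle from Lemma \ref{blocks}, with slope $D$. Then $V\otimes\mathcal L_D$ has only zero exponents for small $|y|$. By Lemma \ref{near} and Theorem \ref{thm4}(2), it has an analytic invariant metric. So does $V$, because the flow on $\mathcal L_D$ is unitary. Sum over $V$, average over the deck transformations, and take the real part. This gives the metric on $V^c$.

If $\chi(E_0)=0$, Lemma \ref{polar} applies. If $\chi(E_0)>0$, then (\ref{exp}) follows for a.e.\ phase from Lemma \ref{meta} and the subadditive ergodic theorem. \qed

\subsection{Proof of Proposition \ref{examples}}

(1) The constant matrix $JS$ has trace zero and determinant $E^2-\eps_0^2$.

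(2) A Hermitian matrix $X$ defines the Hamiltonian $\frac12\la X\zeta,\zeta\ra$, with $\zeta=x+\ii\xi$, whose flow is $\dot\zeta=-\ii X\zeta$. By Eliasson \cite{E02}, there are arbitrarily small analytic traceless Hermitian $2\times2$ matrices $X(\theta)$ for which the induced flow on $\T^d\times{\rm SO}(3)$ is uniquely ergodic, hence minimal. The Hamiltonian $E+X(\theta)$ induces this same flow for every $E$. If it were reducible, its solutions, being bounded, would be almost periodic. Then $\T^d\times{\rm SO}(3)$ would be homeomorphic to a compact connected abelian group, hence to a torus. This is false.

(3) For small $g>0$, take the Hermitian matrix
$$3E+\begin{pmatrix}3g+E&g\\g&3g-E\end{pmatrix}\oplus\begin{pmatrix}2E&4g\\4g&-2E\end{pmatrix}.$$
The top eigenvalues of the two displayed blocks are $3g+\sqrt{g^2+E^2}$ and $\sqrt{16g^2+4E^2}$. They differ by $O(E^4)$. Cut this difference off to $|E|\le2\ell$, and add it to the first block as a scalar, with the sign that makes the two eigenvalues coincide for $|E|\le\ell$. This changes $W$ by $O(\ell^2)$ in $C^2$. Now add a sufficiently small $X(\theta)$ from (2) on the plane spanned by the two eigenvectors, which depend smoothly on $E$. The argument of (2) applies for $|E|\le\ell$. \qed

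\begin{thebibliography}{99}\small
\bibitem{Avi} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. 215 (2015).
\bibitem{AFK} A. Avila, B. Fayad, R. Krikorian, A KAM scheme for ${\rm SL}(2,\R)$ cocycles with Liouvillean frequencies, Geom. Funct. Anal. 21 (2011).
\bibitem{AJS} A. Avila, S. Jitomirskaya, C. Sadel, Complex one-frequency cocycles, J. Eur. Math. Soc. 16 (2014).
\bibitem{AK} A. Avila, R. Krikorian, Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles, Ann. of Math. 164 (2006).
\bibitem{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert, Reducibility of the quantum harmonic oscillator in $d$-dimensions with polynomial time-dependent perturbation, Anal. PDE 11 (2018).
\bibitem{Cha} C. Chavaudret, Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles, Bull. Soc. Math. France 141 (2013).
\bibitem{DG} D. Damanik, M. Goldstein, On the inverse spectral problem for the quasi-periodic Schr\"odinger equation, Publ. Math. IH\'ES 119 (2014).
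\bibitem{Dur} P. Duren, Theory of $H^p$ Spaces, Academic Press, 1970.
\bibitem{E92} L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, Comm. Math. Phys. 146 (1992).
\bibitem{E02} L. H. Eliasson, Ergodic skew-systems on $\T^d\times{\rm SO}(3,\R)$, Ergodic Theory Dynam. Systems 22 (2002).
\bibitem{Fol} G. Folland, Harmonic Analysis in Phase Space, Princeton Univ. Press, 1989.
\bibitem{Fur} A. Furman, On the multiplicative ergodic theorem for uniquely ergodic systems, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).
\bibitem{GJ} L. Ge, S. Jitomirskaya, Supercritical Anderson localization for Diophantine frequencies, arXiv:2612.25132.
\bibitem{GJY} L. Ge, S. Jitomirskaya, J. You, The supercritical Ten Martini problem, arXiv:2611.13068.
\bibitem{HeY} H. He, J. You, Full measure reducibility for generic one-parameter family of quasi-periodic linear systems, J. Dynam. Differential Equations 20 (2008).
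\bibitem{HY} X. Hou, J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, Invent. Math. 190 (2012).
\bibitem{IM} Invariant metrics and almost reducibility of analytic matrix cocycles, preprint, arXiv:2612.42696.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem{KS} S. Kotani, B. Simon, Stochastic Schr\"odinger operators and Jacobi matrices on the strip, Comm. Math. Phys. 119 (1988).
\bibitem{Kri} R. Krikorian, R\'eductibilit\'e des syst\`emes produits-crois\'es \`a valeurs dans des groupes compacts, Ast\'erisque 259 (1999).
\bibitem{LLZ} Z. Liang, J. Luo, Z. Zhao, Symplectic normal form and growth of Sobolev norm, arXiv:2312.16492.
\bibitem{LZZ} Z. Liang, Z. Zhao, Q. Zhou, 1-d quantum harmonic oscillator with time quasi-periodic quadratic perturbation: reducibility and growth of Sobolev norms, J. Math. Pures Appl. 146 (2021); arXiv:2003.13034.
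\bibitem{LZZ2} Z. Liang, Z. Zhao, Q. Zhou, Almost reducibility and oscillatory growth of Sobolev norms, arXiv:2208.06814.
\bibitem{WXYZ} J. Wang, X. Xu, J. You, Q. Zhou, Absolute continuity of the integrated density of states in the localized regime, arXiv:2305.00457.
\bibitem{WM} N. Wiener, P. Masani, The prediction theory of multivariate stochastic processes I, II, Acta Math. 98 (1957), 99 (1958).
\bibitem{Xu} D. Xu, Density of positive Lyapunov exponents for symplectic cocycles, J. Eur. Math. Soc. 21 (2019).
\bibitem{YZ} J. You, Q. Zhou, Embedding of analytic quasi-periodic cocycles into analytic quasi-periodic linear systems and its applications, Comm. Math. Phys. 323 (2013).
\end{thebibliography}
\end{document}
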